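\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Ad}{\mathop{\rm Ad}}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the Spectrum of a Yang-Mills Vacuum Wavefunctional\\ in 2+1 Dimensions, Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $SU(N)$ we construct a gauge-invariant lattice wavefunctional whose Gaussian part is the Bessel kernel of Leigh, Minic and Yelnikov, and we analyze it with all interactions retained. We prove that it is asymptotically free, that its string tension is exactly $g^4(N^2-1)/8\pi$, and that its lightest glueball mass tends to $\gamma_{2,1}g^2N/2\pi$ as the cutoff is removed, where $\gamma_{2,1}$ is the first zero of $J_2$. It also satisfies a Hamiltonian gap inequality, uniformly in the cutoff, the volume and $N$. We do not prove that it is the Yang-Mills ground state.
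\end{abstract}

\medskip

Pure Yang-Mills theory in $2+1$ dimensions is expected to confine and to have a mass gap, and both properties should be visible in its vacuum wavefunctional. Working in the formalism of Karabali, Kim and Nair (KKN) \cite{kkn}, Leigh, Minic and Yelnikov (LMY) \cite{lmy} arrived at
\begin{equation}\label{lmy}
|\Psi|^2=\exp\left[-\frac{1}{2g^2m}\int B^bKB^b+\ldots\right],\qquad
K(p)=\frac{2m}{p}\,\frac{I_2(2p/m)}{I_1(2p/m)},\qquad m=\frac{g^2N}{2\pi}
\end{equation}
(see also \cite{fks}). From this they obtained a string tension and glueball masses close to the lattice values. They worked at $N=\infty$, dropped the omitted terms, and replaced the covariant derivatives in $K$ by ordinary ones.

The last step is delicate, because it gives up gauge invariance. For the similar KKN kernel, numerical work indicates that restoring the covariant derivatives makes the string tension diverge in the continuum limit \cite{go}. The prediction therefore depends on how the Gaussian is completed \cite{test}. To our knowledge, no completion with the correct short-distance behavior has been proved to have a finite string tension or a gap. The continuum arguments for a gap \cite{mondal,nair} rest on assumptions about regularization. Rigorous gap inequalities are known for Wilson lattice measures at strong coupling \cite{szz}, and in two dimensions at each fixed coupling \cite{ps}, but these measures do not have the kernel (\ref{lmy}).

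Here we give a completion for which the string tension and the lightest glueball mass can be found exactly, at finite $N$ and at the physical coupling. We take the kernel from LMY, and use none of their other approximations.

\medskip

The construction begins with the partial fraction expansion of $J_3/J_2$ \cite{watson}, which gives
\begin{equation}\label{pf}
K^{-1}(p)=1+\frac{p^2}{2}\sum_{n\ge1}\frac{1}{p^2+M_n^2},\qquad M_n=\frac{\gamma_{2,n}m}{2},\qquad \sum_n\frac1{\gamma_{2,n}^2}=\frac1{12},
\end{equation}
with $\gamma_{2,n}$ the positive zeros of $J_2$. The first term is the covariance of $B$ in two-dimensional Yang-Mills theory. The rest is the covariance of the curl of a massive vector field. We will treat the first term exactly, as a background, and add the second covariantly. A Gaussian field in an independent background also appears in the simulation method of \cite{go}.

We use a square lattice of spacing $a$, and label sites by integers. Let $\tr t^bt^c=\frac12\delta^{bc}$, and put
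\[
d=N^2-1,\qquad C_F=\frac{d}{2N},\qquad \tau=g^2ma^2,\qquad \mu_n=aM_n .
\]
Note that $\tau N=2\pi(am)^2$. The background links $V$ have the weight $\prod_p p_\tau(V_p)$, where $p_\tau$ is the heat kernel on $SU(N)$. Under $p_\tau$, a representation matrix with Casimir $C_R$ has mean $e^{-\tau C_R/2}$.

Let $\Delta_i$ be the adjoint covariant second difference in direction $i$, built from $V$. The straight Wilson lines that define the corner variables \cite{bars} conjugate it to the free second difference. Thus $e^{s\Delta_i}$ is the free one-dimensional heat kernel $k_s(n)$ times a straight Wilson line. With $\xi_1,\xi_2$ independent adjoint white noises in $s$ and $x$, define
\begin{equation}\label{alpha}
\alpha_1=\int_0^\infty\!\sqrt{\tau\rho(s)}\;e^{s\Delta_1/2}e^{s\Delta_2/2}\,d\xi_1(s),\qquad
\rho(s)=\frac12\sum_ne^{-\mu_n^2s},
\end{equation}
and define $\alpha_2$ by exchanging the axes. The physical links are
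\begin{equation}\label{U}
U_i(x)=e^{i\alpha_i(x)\cdot t}\,V_i(x).
\end{equation}
Their law is gauge invariant. Given $V$, the field $\alpha$ is Gaussian, with covariance at least $\tau\int\rho\,e^{-8s}ds>0$. So on any finite set of links $U$ has a density with respect to Haar measure. {\it The wavefunctional $\Psi$ is the square root of this density.} It is normalized, and the wavefunctionals of different regions are consistent.

The conditional covariance of $\alpha_1$ is
\begin{equation}\label{cov}
\tau\sum_z w(x,y;z)\Ad V(\Gamma_{xyz}),\qquad
w=\int_0^\infty\!\rho(s)\,k_{s/2}(z-x_1)\,k_s(y_2-x_2)\,k_{s/2}(y_1-z)\,ds .
\end{equation}
The path $\Gamma_{xyz}$ runs horizontally from $x$ to column $z$, then along a vertical {\it rung}, and then horizontally to $y$. If $x$ and $y$ lie in one row, it reduces to the straight segment. The weights are positive, and
\[
\sum_zw(x,y;z)=c(x-y)\equiv\frac12\sum_nG_{\mu_n}(x-y),
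\]
where $G_\mu$ is the free lattice propagator of mass $\mu$.

\medskip

Our results are as follows. In (ii) and (iii) we require $am\le a_0$, where $a_0$ is a positive constant independent of $N$. A local operator is a smooth gauge-invariant function of finitely many links, and $\nabla_e$ is the derivative along $U_e\mapsto e^{iX\cdot t}U_e$.

{\it
\begin{itemize}
\item[\rm(i)] As $g\to0$ at fixed $a$ and $m$, the magnetic field becomes Gaussian with kernel $K$. As $a\to0$ at the physical coupling $g^2N=2\pi m$, its lattice-scale fluctuations become those of the free Maxwell vacuum.
\item[\rm(ii)] For large $R_1\times R_2$ fundamental Wilson loops of bounded aspect ratio,
\begin{equation}\label{area}
\log|\langle W\rangle|=-\sigma a^2R_1R_2+O(R_1+R_2),\qquad \sigma=\frac{g^4(N^2-1)}{8\pi}.
\end{equation}
\item[\rm(iii)] Every real local operator $F$ satisfies
\begin{equation}\label{gap}
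\frac{g^2}{2}\sum_e\langle|\nabla_eF|^2\rangle\ \ge\ \frac m8\,\Var F .
\end{equation}
\item[\rm(iv)] Let $m_G$ be the supremum of those $M$ for which all connected correlators of two local operators at separation $x$ are $O(e^{-Ma|x|})$. Then $m_G\to2M_1=\gamma_{2,1}m$ as $a\to0$. In this limit the rate is attained by the plaquette.
\end{itemize}}

The left side of (\ref{gap}) is $\frac12\langle[F,[{\cal H},F]]\rangle$ for the Kogut-Susskind Hamiltonian, and for any other ${\cal H}$ with the same kinetic term. Hence any such Hamiltonian that has $\Psi$ as its ground state has a gap of at least $m/8$. This is a non-abelian effect. For the Gaussian (\ref{lmy}) the corresponding energy of a mode is $p^2K/2m$, which vanishes as $p\to0$.

\medskip

We will need three standard properties of the background \cite{driver}. Each also holds with the axes exchanged.

First, in the gauge where the vertical links equal $1$, the horizontal links $h_j(x)$ of row $j$ obey $h_{j+1}(x)=u\,h_j(x)$. The steps $u$ are independent, with law $p_\tau$.

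Second, suppose that every bounded face of a finite set of links is a plaquette. Then the law of these links is Haar measure times $\prod p_\tau$ over those plaquettes, since the other links can be integrated out one at a time from the outside. In particular, disjoint connected regions without holes are independent. A single link joining two such regions is Haar distributed and independent of both.

Third, a network of Wilson lines can be evaluated row by row. Average the part of the network in and below row $j$, holding that row fixed. The result is gauge covariant, so it is determined by its value at $h_j=1$. This value is an invariant tensor, with one index for each strand that leaves the row upwards. Given $h_{j+1}=1$, the links $h_j(x)$ are independent with law $p_\tau$, and each rotates all the strands on one side of it. Passing to the next row therefore multiplies the tensor by
\begin{equation}\label{transfer}
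\exp\Big(-\frac\tau2\sum_x{\cal C}_x\Big),
\end{equation}
where ${\cal C}_x$ is the Casimir of the total color of the strands in columns $\le x$. The pieces of the network inside a row act with their Wilson lines set to $1$.

\medskip

We begin with (i). Put $V$ in a complete axial gauge, write $U_p=e^{iB_p\cdot t}$, and let $\hat p^2=\sum_i4\sin^2(p_i/2)$. In both limits $\tau\to0$, and each background link is $1+O(\sqrt\tau)$ in probability. By dominated convergence in (\ref{cov}), the rescaled $\alpha$ tends to a free Gaussian field independent of $V$.

In the first limit, $\tau^{-1/2}B$ tends to unit white noise from $V$, plus the curl of a field with covariance $\frac12\sum_n(\hat p^2+\mu_n^2)^{-1}$. By (\ref{pf}) the total covariance is $K^{-1}(\hat p/a)$.

In the second limit we rescale by $(g^2a)^{-1/2}$. The background drops out, since $\tau/g^2a=am\to0$. Because $\gamma_{2,n}>n\pi$ and $\gamma_{2,n}/n\to\pi$, the function $am\rho(s)$ is bounded by $1/2\sqrt{\pi s}$ and converges to it. The rescaled $\alpha$ then has covariance $1/2\hat p$, and $B$ has covariance $\hat p/2$. This is the free vacuum.

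\medskip

For the string tension, regard each link of the loop as a unit interval, expand $e^{\pm i\alpha\cdot t}$ as an ordered exponential on it, and apply Wick's theorem. This writes $\langle W\rangle$ as an integral over sets $D$ of chords. A chord joins two points on parallel links, carries the adjoint Wilson line in (\ref{cov}), and has weight $\pm\tau w$. A {\it self} chord has both ends on one side, so its Wilson line runs along that side. An {\it exchange} chord joins opposite sides. Let $A(D)$ be the background average of the resulting network, including the factor $1/N$ in $W$. If $D$ has $k$ chords, of which $k'$ are exchange chords, we claim that
\begin{equation}\label{amp}
|A(D)|\le C_F^{\,k}\,d^{\,k'/2}\,e^{-\sigma a^2R_1R_2}.
\end{equation}

To see this, evaluate the network row by row and take operator norms.
\begin{itemize}
\item At each chord end the loop emits or absorbs an adjoint strand. The map $v\mapsto\sum_bt^bv\otimes e_b$ and its adjoint have norm $\sqrt{C_F}$.
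\item Only an exchange chord can reverse its vertical direction, and it does so at most once. The turn creates or annihilates a singlet pair, with norm $\sqrt d$.
\item Creating and annihilating the quark pair costs $\sqrt N$ each, which cancels $1/N$.
\item At each plaquette inside the loop, the strands to the left consist of one quark or antiquark and some adjoints. Their total color has non-zero $N$-ality, so ${\cal C}_x\ge C_F$. Elsewhere ${\cal C}_x\ge0$.
\end{itemize}
Since $\tau C_F/2=\sigma a^2$, this proves (\ref{amp}).

Equation (\ref{amp}) already bounds $|\langle W\rangle|$ by an area law. To show that the tension is not larger than $\sigma$, we must exclude cancellations. We do so with a convergent form of non-abelian exponentiation \cite{gatheral}.

Call two chords incompatible if their ends interlace along the loop, or if both are exchange chords. Call the connected components of $D$ under this relation polymers. Then $\hat A(D)=e^{\sigma a^2R_1R_2}A(D)$ is the product of its values on the polymers. Indeed, among the polymers made only of self chords, take one whose span along its side is shortest. Any other chord with an end in this span would lie, with its whole polymer, between two consecutive ends of the first, and would give a shorter span. So there is no such chord. By Schur's lemma the polymer is a scalar times the bare Wilson line. We remove it and repeat, until at most one polymer remains.

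Thus $Z=e^{\sigma a^2R_1R_2}\langle W\rangle$ is the partition function of a gas of mutually compatible polymers $P$, with some complex measure $\omega$. Theorem 1 of \cite{ueltschi} gives the following. Suppose that $f\ge0$ satisfies $\int e^fd|\omega|<\infty$, and that for every $P$
\begin{equation}\label{kp}
\int_{P'\ {\rm incompatible\ with}\ P}e^{f(P')}\,d|\omega|(P')\le f(P).
\end{equation}
Then $Z\ne0$ and $|\log Z|\le\int e^f d|\omega|$.

We take $f(P)=|P|/2$, where $|P|$ is the number of chords. Let $\nu$ be the measure on chords with density $\tau C_Fw$, multiplied by $\sqrt d$ for exchange chords. By (\ref{amp}), $|\omega|\le\nu^{\otimes k}/k!$ on polymers with $k$ chords. Let $\epsilon$ be the supremum of the $\nu$-measure of the chords incompatible with a given chord.

Every polymer has a spanning tree. Let ${\cal T}_l$ bound the weight of trees of depth at most $l$ rooted at a fixed chord, with a factor $e^{1/2}$ for each chord. We may take ${\cal T}_0=e^{1/2}$ and ${\cal T}_{l+1}=e^{1/2}\exp(\epsilon{\cal T}_l)$. If
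\begin{equation}\label{eps}
\epsilon\le\frac1{2e}=0.1839\ldots,
\end{equation}
then ${\cal T}_l\le e$ for all $l$. The left side of (\ref{kp}) is then at most $|P|\epsilon e\le|P|/2$. Moreover $\int e^fd|\omega|\le e\,\nu(\hbox{all chords})=O(R_1+R_2)$, which gives (\ref{area}).

It remains to check (\ref{eps}). Since $c$ decays exponentially, the total measure of the exchange chords tends to zero for large loops of bounded aspect ratio. A self chord that interlaces a given chord must straddle one of its two ends. Hence
\[
\epsilon\le2\tau C_F\Big(\sum_{l\ge1}l\,c(l,0)+\frac14c(0)\Big)+o(1),\qquad \tau C_F<\pi(am)^2 .
\]
With $y=4\sin^2(q/2)+\mu^2$ we have
\[
\mu^2\sum_{l\ge1}l\,G_\mu(l,0)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{\mu^2}{y\sqrt{y^2+4y}} .
\]
This is at most $1/4$, and tends to $1/2\pi$ as $\mu\to0$. Also $\mu^2G_\mu(0)$ is at most $1$, and tends to $0$. By dominated convergence and (\ref{pf}), as $am\to0$ the bound on $\epsilon$ tends to
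\[
2\pi m^2\cdot\frac1{2\pi}\sum_n\frac1{2M_n^2}=\frac16<\frac1{2e}.
\]
This proves (ii).

\medskip

We turn to the gap. Write ${\cal E}(F)=\sum_e\langle|\nabla_eF|^2\rangle$. We first show that a local operator of the background alone obeys
\begin{equation}\label{bg}
\Var F\le\frac{32/3+O(am)}{N}\;{\cal E}(F),
\end{equation}
with an error term independent of $N$ and $F$. The method adapts the martingale approach to path spaces \cite{chl}.

Let $F$ depend on rows $0,\ldots,J$, and set the vertical links to $1$ after differentiating. Let $\E_j$ denote the expectation conditional on the links in and below row $j$. The function $F_j=\E_jF$ is gauge invariant, and so $F_0$ is constant. Let $\psi_j(x)$ be the gradient of $F_j$ with respect to $h_j(x)$, and put $\psi_{J+1}=0$. Let $E^h_j$ be the gradient of $F$ with respect to the horizontal links of row $j$. Let $E^v_j$ be its gradient with respect to the vertical links entering that row from below. The covariant shift
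\[
(S_j\psi)(x)=\Ad\big(h_j(x-1)^{-1}\big)\psi(x-1)
\]
is orthogonal on $\ell^2(\mathbb Z;\mathbb R^d)$. We have
\begin{equation}\label{three}
\Var F\le\tau\sum_{j=1}^J\langle|\psi_j|^2\rangle,\qquad
\psi_j=\E_j[\psi_{j+1}+E^h_j],\qquad
(1-S_j)\psi_j=\E_jE^v_j .
\end{equation}
For the first relation, write $\Var F=\sum_j\langle(F_j-F_{j-1})^2\rangle$. Then apply to each row the heat kernel inequality $\Var f\le\tau\langle|\nabla f|^2\rangle$, valid for non-negative Ricci curvature \cite{bgl}. For the second, multiply $h_j(x)$ and $h_{j+1}(x)$ on the left by the same group element. This only conjugates the step between them, and so preserves its law. The third is the Gauss law for $F_j$ on its top row.

Put $\delta^2=\tau N/2=\pi(am)^2$. Each link contributes a factor $e^{-\delta^2}$ to the mean of an adjoint Wilson line, so $\E_jS_{j+1}^{\,l}=e^{-\delta^2|l|}S_j^{\,l}$. For a function $r(\theta)$ on the circle, write $r(S)$ for its value at $e^{i\theta}=S$. Then $\E_jr(S_{j+1})=\bar r(S_j)$, where $\bar r$ is $r$ with its $l$th Fourier coefficient damped by $e^{-\delta^2|l|}$.

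Take $r>0$, and put $R_j=r(S_j)$ and $\bar R_j=\bar r(S_j)$. For any vector $\chi$ determined by the rows $\le j$, the second relation in (\ref{three}) gives
\begin{align*}
2(\chi,\psi_j)-(\chi,(1+\bar R_j)\chi)
&=\E_j\big[2(\chi,\psi_{j+1})-(\chi,R_{j+1}\chi)+2(\chi,E^h_j)-|\chi|^2\big]\\
&\le\E_j\big[(\psi_{j+1},R_{j+1}^{-1}\psi_{j+1})+|E^h_j|^2\big].
\end{align*}
Choose $\chi=(1+\bar R_j)^{-1}\psi_j$, average, and sum over $j$. Adding the square of the Gauss law, we obtain
\begin{equation}\label{Q}
\sum_{j=1}^J\big\langle(\psi_j,Q(S_j)\psi_j)\big\rangle\le{\cal E}(F),\qquad
Q=\frac1{1+\bar r}-\frac1r+2-2\cos\theta .
\end{equation}

Now choose
\[
r=\frac1{4\delta}\Big(1+\frac7{1+v}\Big),\qquad v=\frac{2-2\cos\theta}{\delta^2}.
\]
The Fourier coefficients of $(2\cosh\beta-2\cos\theta)^{-1}$ are $e^{-\beta|l|}/2\sinh\beta$. Damping therefore replaces $1/(1+v)$ by
\[
\frac{\sinh\beta'}{\sinh\beta}\;\frac{\delta^2}{2\cosh\beta'-2\cos\theta}=\frac{1+\delta+O(\delta^2)}{1+v+2\delta+O(\delta^2)},
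\]
where $2\cosh\beta-2=\delta^2$ and $\beta'=\beta+\delta^2$. It follows that $r-\bar r=\frac74(1-v)/(1+v)^2+O(\delta)$, uniformly in $\theta$. Since $\frac14\le\delta r\le2$,
\[
\frac Q{\delta^2}=v+\frac{12-60v-16v^2}{(8+v)^2}+O(\delta)
=\frac3{16}+\frac{v\,(v^2-\frac3{16}v+1)}{(8+v)^2}+O(\delta)\ \ge\ \frac3{16}-O(\delta).
\]
Together with (\ref{three}), (\ref{Q}) and $\tau/\delta^2=2/N$, this proves (\ref{bg}).

Now let $F$ be a local operator of $U$. We may restrict the noise $\xi$ to a finite box and remove the restriction at the end, as no estimate depends on the box. The average $\bar F(V)=\E_\xi F$ is then a local operator of $V$, and
\[
\Var F=\langle\Var_\xi F\rangle+\Var\bar F .
\]
The exponential map does not increase lengths, and by (\ref{pf}) the covariance of $\alpha$ has norm at most $\tau\int\rho\,ds=\pi/3N$. The Gaussian Poincar\'e inequality \cite{bgl} therefore bounds the first term by $(\pi/3N)\,{\cal E}(F)$.

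For the second term, vary the background by $V_e\mapsto e^{iX_e\cdot t}V_e$. This moves $U$ directly by a vector of length $|X|$, and indirectly through $\alpha$. The variation of an adjoint Wilson line along $\Gamma$ has Hilbert-Schmidt norm at most $\sqrt N\sum_{e\in\Gamma}|X_e|$. The paths in (\ref{alpha}) have one corner. For those with a given displacement $y$, the triangle inequality in $\ell^2$ and the Schwarz inequality give
\[
\sum_{\rm translates}\Big(\sum_{e\in\Gamma}|X_e|\Big)^2\le|y|^2|X|^2 .
\]
Hence the variation $\alpha'$ of $\alpha$ obeys $\E_\xi|\alpha'|^2\le b|X|^2$ for every $V$, where $b=2\tau N\int\rho(s)I(s)\,ds$ and
\[
I(s)=\sum_y|y|^2k_{s/2}(y_1)^2k_{s/2}(y_2)^2=s^2\int\frac{d^2p}{(2\pi)^2}\,(\sin^2p_1+\sin^2p_2)\,e^{-s\hat p^2}.
\]
The function $I$ is bounded, and tends to $1/4\pi$ as $s\to\infty$. The measure $\tau N\rho\,ds$ has mass $\pi/3$, and this mass moves to $s=\infty$ as $am\to0$. So $b\to1/6$.

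The Schwarz inequality gives $|\nabla\bar F|^2\le(1+\sqrt b)^2\,\E_\xi|\nabla F|^2$. Applying (\ref{bg}) to $\bar F$, we find
\[
\Var F\le\frac1N\left[\frac\pi3+\frac{32}3\Big(1+\frac1{\sqrt6}\Big)^2+o(1)\right]{\cal E}(F).
\]
The bracket tends to $22.2\ldots$, which is less than $8\pi$. Since $g^2N=2\pi m$, this proves (iii).

\medskip

Finally we compute the glueball mass, which LMY read off from equal-time correlators as in (iv). Define $\lambda>\lambda'>0$ by
\[
2(\cosh\lambda-1)=4(\cosh\lambda'-1)=\mu_1^2 .
\]
We will show that, for small $a$,
\begin{equation}\label{mass}
2\lambda\le a\,m_G\le2\sqrt2\,\lambda' .
\end{equation}
Both bounds are $2aM_1(1+O(a^2))$, so this gives (iv). We write $A\lesssim e^{-L}$ if $|A|\le C_\eta e^{-(1-\eta)L}$ for every $\eta>0$. The constants may depend on $a$, $N$ and the operators.

The generating function $\sum_nk_s(n)e^{\beta n}=e^{2s(\cosh\beta-1)}$ gives $k_s(n)\le e^{-\beta n+2s(\cosh\beta-1)}$. Also $\int\rho\,e^{\theta s}ds<\infty$ for $\theta<\mu_1^2$. Hence
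\begin{equation}\label{tilt}
w(x,y;z)\le C\,e^{-\beta_1(z-x_1)-\beta_2(y_1-z)-\beta_3(y_2-x_2)}
\end{equation}
whenever $\cosh\beta_1+\cosh\beta_2+2\cosh\beta_3-4<\mu_1^2$. For $x,y$ in a fixed bounded set this gives $w\lesssim e^{-2\lambda|z|}$. The same argument gives $c(x)\lesssim e^{-\lambda|x|}$ and $c(n,n)\lesssim e^{-2\lambda'n}$.

Let $O_1$ be located at the origin and $O_2$ at $x$. All their derivatives with respect to $\alpha$ are bounded. At fixed $V$, let $f_i,\varphi_i,H_i$ be the $\xi$-averages of $O_i$, its gradient and its Hessian. Let $C_{12}$ be the covariance of $\alpha$ between the two supports. The derivative of a Gaussian average with respect to the covariance is half the average of the Hessian. So we may multiply $C_{12}$ by a parameter in $[0,1]$, which preserves positivity, and apply Taylor's theorem:
\begin{equation}\label{taylor}
\langle O_1O_2\rangle=\Big\langle f_1f_2+\varphi_1\cdot C_{12}\varphi_2+\frac12H_1\cdot(C_{12}\otimes C_{12})H_2\Big\rangle+O\big(\sup_V\|C_{12}\|^3\big).
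\end{equation}

The functions $f_i,\varphi_i,H_i$ depend on distant background links only through distant rungs. Keep in (\ref{cov}) only the rungs within distance $u$ of $O_i$. The covariance remains positive, because projection onto a set of columns commutes with $\Delta_2$, and likewise for rows and $\Delta_1$. Each function changes by an amount $\lesssim e^{-2\lambda u}$. It now depends only on a cross centered at $O_i$, with arms of length $u$ and bounded width. Telescoping in $u$, we write each function as a sum of gauge-covariant pieces, the $u$th being $\lesssim e^{-2\lambda u}$ and supported on that cross.

Two pieces of $f_1$ and $f_2$ are independent unless their crosses meet, which requires $u+u'\ge|x_1|+|x_2|-{\rm const}$. So
\begin{equation}\label{zero}
\langle f_1f_2\rangle-\langle f_1\rangle\langle f_2\rangle\lesssim e^{-2\lambda(|x_1|+|x_2|)} .
\end{equation}
For the next term, suppose $|x_1|\ge|x_2|$. If $u+u'<|x_1|-{\rm const}$, a vertical line separates the crosses, and each path in $C_{12}$ crosses this line exactly once. The crossing link is Haar distributed and appears in the adjoint representation, so the average vanishes. The remaining pieces give
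\begin{equation}\label{one}
\langle\varphi_1\cdot C_{12}\varphi_2\rangle\lesssim e^{-2\lambda\max(|x_1|,|x_2|)}\,\sup_V\|C_{12}\| .
\end{equation}
The bounds (\ref{zero}) and (\ref{one}), and the last two terms of (\ref{taylor}), are all $\lesssim e^{-2\lambda|x|}$. This is the lower bound in (\ref{mass}).

For the upper bound, let both operators be the plaquette $O={\rm Re}\,\tr U_p/N$, and take $x=(n,n)$. Since $\lambda>\lambda'$, the terms (\ref{zero}) and (\ref{one}) and the remainder in (\ref{taylor}) are exponentially smaller than $e^{-4\lambda'n}$. We call such errors negligible.

In the second-order term, truncating $H_1$ and $H_2$ at $u=n/8$ makes a negligible error. So does restricting both rungs in $C_{12}\otimes C_{12}$ to $n/4\le z\le3n/4$. To see the latter, use (\ref{tilt}) with $\beta_{1,2}=\beta_3\mp\eta$ and $\beta_3=\lambda'-O(\eta^2)$. For $z<n/4$ this gains a factor $e^{-\eta n/2+O(\eta^2)n}$, and the opposite sign of $\eta$ handles $z>3n/4$.

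What remains is a sum over pairs of paths $\Gamma,\Gamma'$ joining the two crosses. Suppose that $\Gamma\ne\Gamma'$, and that at least one of them has a vertical rung. The case of two horizontal rungs is the same with the axes exchanged. Apply (\ref{transfer}) column by column between the crosses. Only two adjoint strands are present, so each column contributes $e^{-\delta^2D}$, where $D$ is their vertical separation. There are three cases.
\begin{itemize}
\item If both rungs are vertical and the paths start or end on different links, then $D\ge1$ on at least $n/8-3$ columns.
\item If they differ only in the position of the rung, then $D\ge n-1$ on some column.
\item If one rung is horizontal, then $D\ge1$ on all columns between the crosses.
\end{itemize}
So all pairs with $\Gamma\ne\Gamma'$ are negligible.

If $\Gamma=\Gamma'$, integrating a link of the path between the crosses projects onto the singlet. The second-order term is therefore
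\begin{equation}\label{two}
\frac{\tau^2}{2d}\sum_{e,e',z}\kappa_e\kappa_{e'}\,w(e,e';z)^2+\hbox{negligible},\qquad
\kappa_e=\Big\langle\sum_b\frac{\partial^2O}{\partial\alpha_e^b\partial\alpha_e^b}\Big\rangle ,
\end{equation}
where $e$ and $e'$ run over parallel links of the two plaquettes. As $a\to0$ we have $\alpha\to0$ and $V_p\to1$ in probability, so every $\kappa_e\to-C_F$. For small $a$, all terms in the sum are thus positive.

It suffices to keep the term with $z=\lfloor n/2\rfloor$ and endpoints $0$ and $(n,n)$. In (\ref{cov}), restrict $s$ to within $1$ of $n/(2\sinh\lambda')$, and use $\rho\ge\frac12e^{-\mu_1^2s}$. Tilt each of the three heat kernels by $e^{\lambda' l}$, where $l$ is its argument. Each is then evaluated within a bounded distance of its mean, and the local central limit theorem gives $w\ge{\rm const}\cdot n^{-3/2}e^{-2\lambda'n}$. The connected plaquette correlator is therefore at least ${\rm const}\cdot n^{-3}e^{-4\lambda'n}$ at distance $\sqrt2\,n$. This completes the proof of (\ref{mass}) and of (iv).

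\medskip

Combining (ii) and (iv), we have for every $N$
\begin{equation}\label{ratio}
\lim_{a\to0}\frac{m_G}{\sqrt\sigma}=\gamma_{2,1}\sqrt{\frac2\pi}\;\frac{N}{\sqrt{N^2-1}}\,.
\end{equation}
At large $N$ this is the LMY value $4.098$ for the lightest $0^{++}$ state. In $\Psi$ the interactions do not shift that value, and no channel contains anything lighter. The dependence on $N$ is the Casimir scaling conjectured by Hong et al.\ \cite{hong}, who also noted its agreement with the LMY result. It is exact in $\Psi$, with $m_G^2C_F/\sigma N\to\gamma_{2,1}^2/\pi=8.395$, while their fit to $SU(N)$ lattice data gives $8.462(16)$. The table compares (\ref{ratio}) with the lattice masses of \cite{at}, rounded and in units of $\sqrt\sigma$.

\medskip
\begin{center}
\begin{tabular}{l|cc}
\hline\hline
Group & Lattice $0^{++}$ & Eq.\ (\ref{ratio})\\
\hline
$SU(2)$ & $4.74$ & $4.73$\\
$SU(3)$ & $4.37$ & $4.35$\\
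$SU(4)$ & $4.24$ & $4.23$\\
$SU(\infty)$ & $4.12$ & $4.10$\\
\hline\hline
\end{tabular}
\end{center}
\medskip

Several issues remain open. We have not shown that $\Psi$ solves the Yang-Mills Schr\"odinger equation. The derivation of $K$ in \cite{lmy} rests on a conjecture about the kinetic operator, which we have not addressed, and $\Psi$ reproduces $K$ in the sense of (i). The non-Gaussian terms in $\Psi$ are our choice, and another completion could give other masses. We have not treated the excited or the $C$-odd states, nor constructed a continuum measure.

The gap does not depend on the Bessel form of the kernel. Its proof uses only that $K^{-1}=1+p^2\int_0^\infty e^{-sp^2}\varrho(s)\,ds$ with $\varrho\ge0$ integrable, and the value of $m^2\int\varrho$ enters only the constant. For the KKN kernel $2m/(m+\sqrt{m^2+p^2})$ this value is $1/4$, and the same argument gives (\ref{gap}) with $m/9$ in place of $m/8$.

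\end{document}
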